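\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title[4-canonical birationality: a short proof]{A short proof of the
Chen--Zhang theorem on the 4-canonical map of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\ru}[1]{\lceil #1\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
M. Chen and D.-Q. Zhang proved that the 4-canonical map of a minimal
threefold $X$ of general type with $p_g(X)\ge5$ has degree at most 2,
with equality exactly when $X$ is birationally fibred by genus 2 curves
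of canonical degree 1, and that such a fibration is unique. We give a
short proof. Sections are lifted from a fibre of the canonical map by
means of a singular hyperplane section of the canonical image, and
$K_X$ is compared with the canonical class of a fibre surface by
adjunction on $X$. The theorem then comes down to one computation on a
curve.
\end{abstract}
\maketitle

\section{\bf Introduction}

All varieties are complex. A \emph{minimal threefold} is a projective
threefold with $\bQ$-factorial terminal singularities and nef canonical
divisor. Its $m$-canonical map is written $\varphi_m$.

The model for the subject is Bombieri's description of the
pluricanonical maps of surfaces, three parts of which we recall.

\begin{thm}[{\cite[Main Theorem]{Bom}}]\label{bom}
Let $S$ be a minimal surface of general type.
\begin{itemize}
\item[(1)] If $K_S^2\ge10$ and $p_g(S)\ge6$, a pencil of genus $2$
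curves is the only obstruction to the birationality of the bicanonical
map.
\item[(2)] If $p_g(S)=1$, the tricanonical map is birational.
\item[(3)] If $(K_S^2,p_g(S))=(1,2)$, the $4$-canonical map is not
birational.
\end{itemize}
\end{thm}

For threefolds of general type with $p_g\ge4$, the map $\varphi_5$ is
birational \cite{C03}. By (3), no lower bound on $p_g$ gives the same
for $\varphi_4$, so one looks for an analogue of (1).

\begin{setup}{\bf Known works.}
The analogue, Theorem \ref{main} below, is due to M. Chen and
D.-Q. Zhang \cite{CZ}. Di Biagio \cite{DB} and M. Chen \cite{C11} gave
versions for large volume. M. Chen and Q. Zhang \cite{CQZ} treated
$p_g=4$. They kept the technical core of \cite{CZ} and shortened the
case of a canonical pencil by using Kawamata's extension theorem.
Starting from the results of \cite{CZ}, M. Chen and Y. Hu \cite{CH}
showed that the threefolds in (ii) below are those fibred by surfaces
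of type $(1,2)$.
\end{setup}

The purpose of this note is to give a simpler proof of the following.

\begin{thm}[{\cite[Theorem 1.3]{CZ}}]\label{main}
For a minimal threefold $X$ of general type with $p_g(X)\ge5$, the
following hold.
\begin{itemize}
\item[(i)] $\varphi_4$ is generically finite, and its degree is $1$ or
$2$.
\item[(ii)] The degree is $2$ exactly when $X$ is birationally fibred
by a family $\mathscr C$ of curves whose general member $C_0$ has
geometric genus $2$ and satisfies $K_X\cdot C_0=1$.
\item[(iii)] Birationally, $X$ has at most one such family.
\end{itemize}
\end{thm}

\begin{setup}{\bf The method.}
As in \cite{C03,CZ}, we restrict $|mK_X|$ to a curve $C$ by a vanishing
theorem and study $\xi=K_X\cdot C$. Three changes make the argument
short.

First, we cut with a \emph{singular} hyperplane section of the
canonical image instead of a general one (Lemmas \ref{lift} and
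\ref{hyp}). One lifting lemma then serves for images of every
dimension. If the image is a surface, either $\xi>1$ gives
birationality at once, or a canonical divisor contains a fibre surface
three times. This removes the inductive estimates for $\xi$, the
borderline value $6/5$ and the classification of surfaces of minimal
degree \cite[4.4, 4.5]{CZ}.

Second, we compare $K_X$ with the canonical class of a fibre surface by
adjunction on $X$ and the negativity lemma (Lemma \ref{adj}). The
inequality is known. It comes from semipositivity and an induction in
\cite[Lemma 3.7]{CZ}, and from the extension theorem in
\cite[Corollary 2.5]{CQZ} and \cite[Corollary 2.3]{CCJ}. The closest
argument to ours is in Yu \cite[Proposition 2.2]{Yu}, where adjunction
is applied on a special model of the pencil, due to Chen, Hu and Jiang.
Our proof works on any resolution of the pencil, and over a base curve
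of any genus.

Third, we compare actual divisors on $C$ rather than their degrees, as
is also done in \cite{Yu}. The analysis of a specially chosen
resolution in \cite[Proposition 4.6]{CZ} is replaced by the last three
lines of the proof of Lemma \ref{curve}.

We keep the integrality argument of \cite[4.5]{CZ}, the use of the
tricanonical map of a fibre as in \cite[3.1]{CQZ}, and the outline of
\cite[Section 5]{CZ}. No result of these papers is used in the proof.
Its inputs are Theorem \ref{bom}(2) and the standard facts in
\ref{tools}.
\end{setup}

\section{\bf Notation and the set up}

Inequalities between $\bQ$-divisors are meant coefficientwise, and
$\equiv$ is numerical equivalence. We write $D_T$ for $D|_T$. By
$H^0(V,D)$ we mean the space of \emph{rational functions} $u$ on $V$
with $u=0$ or $\operatorname{div}(u)+D\ge0$. A fibration is a
surjective morphism with connected fibres.

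\begin{defn}
$X$ is \emph{birationally fibred by a family $\mathscr C$ of curves} if
$\mathscr C$ consists of the images, under a birational morphism
$X'\to X$, of the fibres of a fibration $X'\to W'$ of normal projective
varieties with $\dim W'=2$. Families with the same general members are
birationally the same.
\end{defn}

\begin{setup}\label{setup}{\bf The canonical map.}
Let $X$ be as in Theorem \ref{main}. Fix a non-zero canonical form
$\omega$, and let $K$ denote its divisor on every model of $X$. Put
$R_m=H^0(X,mK_X)$, so that $1\in R_1\subset R_2\subset\cdots$. Let
$\Sigma\subset\bP^{p_g(X)-1}$ be the canonical image, $d$ its
dimension, and $H$ the hyperplane section given by $\omega$.

Choose a resolution $\pi\colon Y\to X$ such that
$\psi=\varphi_1\circ\pi$ is a morphism and the fixed part $Z$ of
$|K_Y|$ has simple normal crossing (snc) support. If $d=2$, we also
require the composite of $\psi$ with the Gauss map of $\Sigma$ to be a
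morphism. With $L=\pi^*K_X$ and $M=\psi^*H$ we have
$$K_Y=L+E=M+Z,$$
where $E\ge0$ is exceptional. Every member of $|K_Y|$ contains $E$, so
$E\le Z$. Hence
$$L=M+\Delta,\quad 0\le\Delta\le Z,\qquad
R_m=H^0(Y,mL)=H^0(Y,mK_Y).$$
If $T$ is a general fibre of a morphism from $Y$, then $K_T:=K_Y|_T$ is
a canonical divisor, $0\le L_T\le K_T$, and $L_T$ is nef and big. In
particular, the components of $T$ are of general type and have
$p_g\ge1$.
\end{setup}

\begin{setup}\label{tau}{\bf The curve fibration.}
In two cases we define a fibration $\tau\colon Y\to W$ onto a surface.

If $d=2$, let $\tau$ be given by the Stein factorization of $\psi$.

If $d=1$, let $f\colon Y\to B$ be given by the Stein factorization of
$\psi$, with general fibre $F$. Suppose that $p_g(F)\ge2$. For a
sufficiently ample $\mathfrak b$ on $B$, the space
$H^0(Y,K_Y+f^*\mathfrak b)$ restricts onto $H^0(F,K_F)$. So we can fix
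a rational function $h$ on $Y$ whose restriction to a general $F$ is a
non-constant element of $H^0(F,K_F)$. Blow up $Y$, keeping the
conditions of \ref{setup}, so that $h\colon Y\to\bP^1$ is a morphism.
Let $\tau$ be given by the Stein factorization of
$(f,h)\colon Y\to B\times\bP^1$.

In both cases $C$ denotes a general fibre of $\tau$, and
$\xi=L\cdot C>0$.
\end{setup}

\begin{setup}\label{tools}{\bf Standard facts.}

(V) Let $D\ge0$ be a $\bQ$-divisor on a smooth variety $V$. The
multiplier ideal $\JJ(D)$ is trivial at points where $D$ has
multiplicity $<1$, and non-trivial at points where it has multiplicity
$\ge\dim V$. If $V$ is projective, $N$ is integral and $N-D$ is nef and
big, then $H^1(\OO_V(K_V+N)\otimes\JJ(D))=0$ (Nadel). In particular
$H^1(\OO_V(K_V+\ru A))=0$ if $A$ is nef and big with snc support
(Kawamata--Viehweg). See \cite[9.5.13, 9.3.2, 9.4.8]{Laz}.

(N) Let $\rho$ be a proper birational morphism of normal varieties and
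$D$ a $\bQ$-Cartier divisor. If $-D$ is $\rho$-nef and $\rho_*D\ge0$,
then $D\ge0$ \cite[Lemma 3.39]{KM}.

(A) Let $S\subset X$ be a prime divisor with smooth strict transform
$F\subset Y$, and $\rho\colon F\to S^\nu$ the map to its normalization.
If $\pi^*(K_X+S)=K_Y+F+D$, then the different $\rho_*(D_F)$ is
effective \cite[Section 4.1]{Kol}. As $X$ has isolated singularities,
it is simply the conductor of $S^\nu\to S$.
\end{setup}

\section{\bf The key technical results}

Throughout this section $p\in\Sigma$ is a general point and
$T=\psi^{-1}(p)$. Thus $p$ is a smooth point outside $H$, and $Y$ and
all strata of $Z$ are smooth over a neighbourhood of $p$. The fibre $T$
may be disconnected.

\begin{lem}\label{lift}
Let $H_p$ be a hyperplane section of $\Sigma$ with multiplicity
$\mu\ge2$ at $p$. Put $c=1$ if $d=2$ and $H_p$ has multiplicity $<\mu$
at all other points near $p$. Otherwise put $c=d-1+1/\mu$. Then
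$$R_m|_T\supset H^0\bigl(T,K_T+\ru{(m-1-c)L_T}\bigr)\qquad(m\ge4).$$
\end{lem}

\begin{proof}
Put $e=\mu-1$ in the first case and $e=\mu$ in the second. Then $H_p$
has multiplicity $\le e$ on a punctured neighbourhood of $p$, and
$$\mu\le de,\qquad c=d-(\mu-1)/e<3.$$
Take a rational $\theta$ slightly smaller than $1/e$, and let $A$ be
the average of many general hyperplane sections through $p$. The
effective $\bQ$-divisor $\theta H_p+(d-\theta\mu)A$ has multiplicity
$d$ at $p$ and multiplicity $<1$ at the other points near $p$. Multiply
it by its log canonical threshold at $p$, which is at most $1$ by (V).
The result is a divisor $G\equiv c'H$, with $0<c'\le d-\theta(\mu-1)$,
which is log canonical near $p$ and has $p$ as an isolated non-klt
point.

Put $t=m-1-c'$. Since $\theta$ is close to $1/e$, we have $t>0$ and
$\ru{t\Delta}\ge\ru{(m-1-c)\Delta}$. Set
$$N=(m-1)M+\ru{t\Delta},\qquad D=\psi^*G+\ru{t\Delta}-t\Delta.$$
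Then $N\le(m-1)K_Y$, and $N-D\equiv tL$ is nef and big.

Analytically near a point of $T$, the pair $(Y,D)$ is the product of
$(\Sigma,G)$ with a klt snc pair. So near $T$ it is log canonical with
non-klt locus $T$, and there $\JJ(D)$ is the ideal of $T$. Thus $T$ is
open and closed in the zero scheme of $\JJ(D)$. By Nadel vanishing,
$H^0(Y,K_Y+N)\subset R_m$ restricts onto $H^0(T,K_T+N_T)$. Finally
$M_T=0$, so $N_T\ge\ru{(m-1-c)L_T}$.
\end{proof}

The hypothesis $p_g(X)\ge5$ supplies the hyperplane sections.

\begin{lem}\label{hyp}
In Lemma \ref{lift} one can choose $H_p$ with $\mu\ge2$ if $d=3$, and
with $\mu\ge4$ if $d=1$. If $d=2$, one of the following holds.
\begin{itemize}
\item[(a)] One can choose $H_p$ with $c=1$.
\item[(b)] One can choose $H_p$ with $\mu\ge3$. Moreover, there is a
fibration $f\colon Y\to B$ onto a curve which contracts the curves $C$
and has a fibre $F'$ with $|K_Y-3F'|\ne\emptyset$.
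\end{itemize}
\end{lem}

\begin{proof}
For $d=3$ and $d=1$ we impose four linear conditions on a vector space
of dimension at least five.

Let $d=2$. The hyperplane sections singular at $p$ form a linear system
$\Lambda$ of dimension at least $1$. Suppose that (a) fails. Then each
member of $\Lambda$ keeps its multiplicity $\mu$ along a curve through
$p$, so near $p$ it is $\mu$ times that curve. By Bertini's theorem the
curve $\Gamma$ obtained from a general member is fixed, and all members
contain $2\Gamma$. Some member of $\Lambda-2\Gamma$ passes through $p$.
The corresponding $H_p\in\Lambda$ has $\mu\ge3$, so it contains
$3\Gamma$.

Every hyperplane tangent to $\Sigma$ at $p$ is tangent along $\Gamma$.
Hence the Gauss map $\gamma$ contracts $\Gamma$. As $p$ is general and
$\Sigma$ is not a plane, the image of $\gamma$ is a curve, and $\Gamma$
is a component of a general fibre. Let $f$ be given by the Stein
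factorization of $\gamma\circ\psi$, and let $F'$ be a fibre meeting
$T$. Then $\psi(F')=\Gamma$, so $\psi^*H_p\ge3F'$.
\end{proof}

For a general fibre $F$ of a fibration of $Y$ onto a curve, let
$\sigma\colon F\to F_0$ be the map to the minimal model and put
$P=\sigma^*\sigma_*K_F$. This is a nef \emph{integral} divisor with
$0\le P\le K_F$ and $H^0(F,mP)=H^0(F,mK_F)$ for $m\ge1$.

\begin{lem}\label{adj}
Let $f\colon Y\to B$ be a fibration onto a smooth curve. If
$K_Y\ge f^*\mathfrak a$ for an effective divisor $\mathfrak a$ of
degree $a>0$, then on a general fibre
$$L_F\le P\le\Bigl(1+\frac1a\Bigr)L_F.$$
\end{lem}

\begin{proof}
Since $L_F$ is nef and $L_F\le K_F$, the first inequality is (N) for
$\sigma$.

Put $S=\pi(F)$ and write $\pi^*S=F+\Theta$, with $\Theta\ge0$
exceptional. The divisor
$\pi^*\pi_*f^*\mathfrak a-f^*\mathfrak a-a\Theta$ is exceptional and
numerically trivial over $X$, so it is zero by (N). Pulling back
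$K_X\ge\pi_*f^*\mathfrak a$ therefore gives
\begin{equation}\label{theta}
L\ge f^*\mathfrak a+a\Theta.
\end{equation}
Now $\pi^*(K_X+S)=L+F+\Theta=K_Y+F+(\Theta-E)$. Consider
$$D=(L+\Theta)_F-P=(\Theta-E)_F+(K_F-P)$$
and the map $\rho\colon F\to S^\nu$. The second expression and (A) give
$\rho_*D\ge0$. As $F|_F\equiv0$, the divisor $(L+\Theta)_F$ is
numerically trivial over $S^\nu$, so the first expression shows that
$-D$ is $\rho$-nef. By (N) we get $P\le L_F+\Theta_F$, and
$\Theta_F\le\frac1aL_F$ by \eqref{theta}.
\end{proof}

\begin{lem}\label{curve}
Put $D_m=\ru{(m-\frac52)L_C}$ and assume that
\begin{equation}\label{star}
R_m|_C\supset H^0(C,K_C+D_m)\qquad(m\ge4).
\end{equation}
Then $\xi\ge1$, and $\varphi_4|_C$ is finite of degree at most $2$. If
the degree is $2$, then $g(C)=2$ and $\xi\le\frac43$. If $\xi=1$, the
degree is $2$.
\end{lem}

\begin{proof}
If $\deg D_m\ge2$, then $|K_C+D_m|$ is free, so $K_C+D_m$ is the polar
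divisor of some function in $R_m|_C\subset H^0(C,mL_C)$. Hence
\begin{equation}\label{poles}
K_C+D_m\le mL_C.
\end{equation}
Taking $m$ large gives $K_C\le\frac52L_C$. So
$\deg D_4\ge\frac32\xi\ge\frac65(g(C)-1)$, and therefore
$\deg D_4\ge g(C)\ge2$. Thus \eqref{poles} holds for $m=4$ too, and
$\xi\ge1$.

If $\deg D_4\ge3$, then $K_C+D_4$ is very ample and $\varphi_4|_C$ is
birational. Otherwise $\deg D_4=g(C)=2$ and $\xi\le\frac43$. In that
case $|K_C+D_4|$ is a free $g^2_4$, so $\varphi_4|_C$ has degree at
most $2$.

If $\xi=1$, then \eqref{poles} forces $K_C+D_4=4L_C$ and
$\deg K_C=\deg D_4=2$. Both $K_C$ and $D_4$ have the same support as
$L_C$, so they are equal. Hence $R_4|_C=H^0(C,2K_C)$, which defines the
hyperelliptic double cover.
\end{proof}

\section{\bf Proof of the main theorem, Part I}

\begin{thm}\label{partI}
If $d=3$, or if $d=1$ and $p_g(F)=1$, then $\varphi_4$ is birational.
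In the remaining cases, where $\tau$ is defined, $\varphi_4$ is
generically finite of degree at most $2$, with equality if and only if
$g(C)=2$ and $\xi=1$.
\end{thm}

Since $R_1\subset R_4$, the map $\psi$ factors through $\varphi_4$. By
Lemmas \ref{lift} and \ref{hyp}, $R_4|_T$ contains all locally constant
functions on $T$. So a general fibre of $\varphi_4$ lies in one
connected component of a general fibre of $\psi$.

\begin{setup}{\bf The case $d=3$.}
These components are points, so $\varphi_4$ is birational.
\end{setup}

\begin{setup}{\bf The case $d=2$.}
The components are the curves $C$. By Lemma \ref{hyp}, we may apply
Lemma \ref{lift} with $c\le\frac43$, and this gives \eqref{star}.
\end{setup}

\begin{setup}\label{d1}{\bf The case $d=1$.}
The components are the surfaces $F$. Here $M=f^*\mathfrak a$ with
$\deg\mathfrak a\ge\deg\Sigma\ge4$, so Lemma \ref{adj} gives
\begin{equation}\label{54}
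P\le\tfrac54L_F.
\end{equation}
Lemma \ref{lift} applies with $c\le\frac14$. Together with \eqref{54}
it yields
\begin{equation}\label{onF}
R_m|_F\supset H^0\bigl(F,K_F+P+\ru{(m-\tfrac52)L_F}\bigr)\qquad(m\ge4).
\end{equation}
In particular $R_4|_F\supset H^0(F,3P)=H^0(F,3K_F)$. If $p_g(F)=1$,
then $\varphi_4$ is birational by Theorem \ref{bom}(2).

Let $p_g(F)\ge2$. The polar divisor $Q$ of $h|_F$ satisfies $Q\le P$. A
general fibre $T'$ of $h|_F$ is linearly equivalent to $Q$ and disjoint
from it, and its components are curves $C$. The divisor $L_F=\Delta_F$
is nef and big with snc support. So Kawamata--Viehweg vanishing makes
the restriction
$$H^0\bigl(F,K_F+Q+\ru{(m-\tfrac52)L_F}\bigr)\longrightarrow
H^0\bigl(T',K_{T'}+\ru{(m-\tfrac52)L_{T'}}\bigr)$$
surjective, and \eqref{star} follows from \eqref{onF}. Moreover
$R_4|_F$ contains $h|_F$, and $R_4|_{T'}$ contains the locally constant
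functions. Hence a general fibre of $\varphi_4$ again lies in one curve
$C$.
\end{setup}

\begin{setup}\label{end}{\bf End of the proof of Theorem \ref{partI}.}
Whenever $\tau$ is defined, we have shown that Lemma \ref{curve}
applies and that $\deg\varphi_4=\deg(\varphi_4|_C)$. It remains to show
that $\xi\le1$ if this degree is $2$. We already know that then
$\xi\le\frac43$.

Suppose that $d=2$ and Lemma \ref{hyp}(a) holds at $p=\psi(C)$. Then
$R_4|_C\supset H^0(C,K_C+\ru{2L_C})$. This divisor cannot be very
ample, so $2\xi\le2$.

Otherwise $d=1$ or Lemma \ref{hyp}(b) holds. In the latter case replace
$\omega$ by a form vanishing on $3F'$, which does not change $\xi$. In
both cases Lemma \ref{adj} applies, with $a\ge3$, to a fibration
contracting the curves $C$. Thus
$$\xi\le P\cdot C\le\tfrac43\,\xi\le\tfrac{16}{9}<2.$$
Since $P\cdot C$ is an integer, $\xi\le1$. \qed
\end{setup}

\section{\bf Proof of the main theorem, Part II}

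\begin{prop}\label{partII}
Let $\mathscr C$ be a family as in Theorem \ref{main}(ii). Then $\tau$
is defined, and $\mathscr C$ is birationally the family of its fibres.
\end{prop}

\begin{proof}
Let $C'\subset Y$ be the strict transform of a general member. It
passes through a general point of $Y$, and $L\cdot C'=1$. On a smooth
curve of genus $2$, a function with polar divisor of degree at most $1$
is constant. So every function in $R_1=H^0(Y,L)$ is constant on $C'$,
that is, $\psi$ contracts $C'$. This excludes $d=3$ and settles $d=2$.

If $d=1$, then $C'$ lies in a general $F$, and the integer $P\cdot C'$
is at most $1$ by \eqref{54}. The tricanonical map of $F$ therefore
sends $C'$ to a point or to a curve of degree at most $3$, whose
geometric genus is at most $1$. Since such curves $C'$ sweep out $F$,
that map is not birational. By Theorem \ref{bom}(2) we have
$p_g(F)\ge2$, so $\tau$ is defined. Finally $h|_F\in H^0(F,P)$ is
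constant on $C'$, so $C'$ is a fibre of $\tau$.
\end{proof}

\begin{setup}{\bf Conclusion.}
Theorem \ref{partI} gives (i), and shows that the fibres of $\tau$ form
a family as in (ii) when $\deg\varphi_4=2$. Conversely, any such family
is that of the fibres of $\tau$, by Proposition \ref{partII}. This
proves (iii), and gives $\deg\varphi_4=2$ by Theorem \ref{partI}.
Theorem \ref{main} is proved. \qed
\end{setup}

\section{\bf An example and an application}

\begin{exmp}[{\cite[Example 6.3]{CZ}}]
A double cover $X$ of $\bP^3$ branched over a smooth surface of degree
$10$ has $p_g(X)=4$, and $\varphi_4$ factors through the cover. Since
$d=3$, there is no family as in Theorem \ref{main}(ii). So the bound on
$p_g$ is sharp. Our proof breaks down here because $\Sigma=\bP^3$ has
no singular hyperplane section.
\end{exmp}

Lemmas \ref{lift} and \ref{adj} do not use the bound $p_g\ge5$, and
they say something about $p_g=4$ as well. The list in
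\cite[Theorem 1.1]{CQZ} contains a case (3), with $d=2$ and
$\xi=\frac65$, whose existence is left undecided there. It does not
occur.

\begin{prop}
Let $X$ be a minimal threefold of general type with $p_g(X)=4$ and
$d=2$. If $1<\xi<\frac43$, then $\varphi_4$ is birational.
\end{prop}

\begin{proof}
Let $H_p$ be the tangent plane section at a general point $p$. Suppose
that it keeps its multiplicity along a curve through $p$. The last
paragraph of the proof of Lemma \ref{hyp} then gives a fibration
contracting the curves $C$, with $|K_Y-2F'|\ne\emptyset$. For a suitable
$\omega$, Lemma \ref{adj} yields $1<\xi\le P\cdot C\le\frac32\xi<2$,
which is impossible. So Lemma \ref{lift} applies with $c=1$. As
$2\xi>2$, the divisor $K_T+\ru{2L_T}$ is very ample on $T$, and
$\varphi_4$ is birational.
\end{proof}

\end{document}
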